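\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
{\theoremstyle{definition}\newtheorem{defin}[theorem]{Definition}}
{\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}\newcommand{\Pb}{\mathbb P}
\newcommand{\csm}{c_{\mathrm{SM}}}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\Gr}{Gr}

\title[Positroid varieties and the HOMFLY polynomial]{The Chern-Schwartz-MacPherson class of a positroid variety and the HOMFLY polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We express the lowest-dimensional term of the Chern-Schwartz-MacPherson class of every open positroid variety in terms of knot invariants. This term is governed by the Euler characteristics of the GIT quotients of the variety by the diagonal torus. When the positroid corresponds to a cyclic permutation, the positroid and a stability condition together determine a grid diagram, and we prove that the Euler characteristic of the quotient is an extremal coefficient of the HOMFLY polynomial of its knot. Every grid diagram of a knot for which this coefficient is nonzero occurs in this way.

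We also obtain bounds for these Euler characteristics, and a duality exchanging the positroid with the stability condition.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
This paper relates the \emph{Chern-Schwartz-MacPherson} (CSM) classes of positroid varieties to the HOMFLY polynomials of arbitrary knots. After a brief discussion of the context, the results are stated in \S\ref{ss:res}.

\subsection{}
MacPherson \cite{Mac} assigned to each locally closed subset $U$ of a complex projective variety a class $\csm(U)$ in the Chow group of that variety. The class is additive in $U$, and the degree of its zero-dimensional term is the Euler characteristic $\chi(U)$. Aluffi \cite{Alu19,Alu26} expressed the CSM class of any closed subscheme of a nonsingular variety by means of the Segre class of one auxiliary scheme. Thus the class can be computed in any given case, and for the classical families of varieties one asks what the resulting numbers mean.

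For Schubert cells the answer is a positivity theorem, due to Huh \cite{Huh} in Grassmannians and to Aluffi, Mihalcea, Sch\"urmann, and Su \cite{AMSS} in general. Kumar \cite{Kum} conjectures the same positivity for intersections of opposite Schubert cells. These include the \emph{open positroid varieties} $\Pi_f^\circ\subseteq\Gr(k,n)$ of Knutson, Lam, and Speyer \cite{KLS}. Pieri rules and pipe dream formulas for their classes are given in \cite{FGX,FGSX,SXZ}.

\subsection{}
The torus $T=(\C^*)^n/\C^*$ acts on $\Pi_f^\circ$. In the basic case the action is free, and $\csm(\Pi_f^\circ)$ vanishes in dimensions below $n-1$. The term of dimension $n-1$ then takes the place of the Euler characteristic. It is determined by the Euler characteristics of all the GIT quotients of $\Pi_f^\circ$ by $T$, and these are the numbers we compute.

One of the quotients is the full orbit space $\Pi_f^\circ/T$. Galashin and Lam \cite{GL} expressed its point count through the HOMFLY polynomial of a knot attached to $f$; see also \cite{STWZ}. This is the closest earlier result. The knots arising there are special: for example, the figure-eight knot is not among them. To our knowledge, the other quotients have not been related to knots before. We will see that varying the stability condition produces all knots.

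\subsection{}\label{ss:res}
Fix a cyclic permutation of $\Z/n$, $n\ge2$, and lift it to the bijection $f:\Z\to\Z$ with $i<f(i)<i+n$. Let $k=\frac1n\sum_{i=1}^n(f(i)-i)$. A point of $\Gr(k,n)$ is the row space of a matrix with columns $v_1,\dots,v_n\in\C^k$, which we extend periodically. It belongs to $\Pi_f^\circ$ if
\[
f(i)=\min\{j\ge i: v_i\in\langle v_{i+1},\dots,v_j\rangle\}\quad\text{for all $i$.}
\]
Let $y\in(0,1)^n$ have sum $k$, and assume that no nonempty proper subsum is an integer. The point is \emph{$y$-stable} if
\[
\sum_{i\in A}y_i<\dim\langle v_i:i\in A\rangle
\]
for every nonempty proper subset $A$ of $\Z/n$. We denote by $M(f,y)$ the quotient by $T$ of the $y$-stable part of $\Pi_f^\circ$.

Now draw a closed curve on the torus $\R^2/\Z^2$. Start at height $i/n$, move right by $y_i$, then move up to height $f(i)/n$. Repeat with $f(i)$ in place of $i$ until the curve closes. Let vertical segments pass over horizontal ones, and place the torus in $S^3$ as specified in \S\ref{ss:knot}. This gives a knot $K(f,y)$. Let $c$ be the number of double points of the curve on the torus. We normalize the HOMFLY polynomial $P(v,z)$ by
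\begin{equation}\label{eq:skein}
v^{-1}P_{L_+}-vP_{L_-}=zP_{L_0},\qquad P_{\mathrm{unknot}}=1.
\end{equation}

\begin{theorem}\label{thm:A}
The Euler characteristic of $M(f,y)$ is the coefficient of $v^{c-k^2+1}z^0$ in the HOMFLY polynomial of $K(f,y)$.
\end{theorem}

The abscissae of the vertical segments cut $\R/\Z$ into $n$ gaps. For each gap, the indices of the horizontal segments passing over it form a $k$-element set $I$. We call the collection $\alpha$ of these $n$ sets the \emph{alcove} of $y$. The coefficient in Theorem~\ref{thm:A} depends only on $f$ and $\alpha$, and we denote it by $h(\alpha)$. Let $\mathcal S$ be the tautological subbundle on $\Gr(k,n)$. Let $t_1,\dots,t_n$ be indeterminates, and put $t_I=\sum_{i\in I}t_i$.

\begin{theorem}\label{thm:B}
The class $\csm(\Pi_f^\circ)$ vanishes in dimensions below $n-1$. If $\varphi$ is a symmetric form of degree $n-1$ in $k$ variables, evaluated on the Chern roots of $\mathcal S^\vee$, then
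\begin{equation}\label{eq:B}
\int\varphi(\mathcal S^\vee)\cap\csm(\Pi_f^\circ)
=\sum_\alpha h(\alpha)\sum_{I\in\alpha}
\frac{\varphi(t_i:i\in I)}{\prod_{J\in\alpha,\,J\ne I}(t_I-t_J)}\,,
\end{equation}
where $\alpha$ ranges over all alcoves. In particular, the term of dimension $n-1$ has Pl\"ucker degree $\sum_\alpha h(\alpha)$.
\end{theorem}

Taking Schur polynomials for $\varphi$ gives all the Schubert coefficients of this term. The case of an arbitrary permutation reduces to the cyclic one (Remark~\ref{rem:all}).

\subsection{}
Here is an example. Let $n=6$, $k=3$, and $(f(1),\dots,f(6))=(3,6,5,7,8,10)$. Then $\Pi_f^\circ/T$ parametrizes points $p_1,\dots,p_6\in\Pb^2$, up to projective equivalence, such that
\begin{itemize}
\item consecutive points are distinct;
\item $p_1,p_2,p_3$ lie on a line $L$, and $p_3,p_4,p_5$ lie on another line $L'$;
\item $p_6\notin L\cup L'$, and $p_5,p_6,p_1$ are not collinear.
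\end{itemize}
This surface is the disjoint union of $(\C^*)^2$ and the two affine lines $\{p_1=p_3\}$ and $\{p_3=p_5\}$. For $y$ close to $\frac16(4,2,3,4,2,3)$, the unstable locus is exactly the first line. Hence $\chi(M(f,y))=1$.

The corresponding curve has $c=6$ double points, so $c-k^2+1=-2$. The knot is the figure-eight, with $P=v^{-2}-1+v^2-z^2$, and the coefficient of $v^{-2}z^0$ is indeed $1$.

\subsection{}
In \S\ref{s:stat} we give precise definitions and restate Theorem~\ref{thm:A}, with some consequences and examples. The proof is in \S\ref{s:proof}, and Theorem~\ref{thm:B} is deduced in \S\ref{s:csm}.

The proof identifies variation of GIT quotients \cite{DH,Tha} with the skein relation. Computing Euler characteristics of spaces of extensions by a torus action is a standard device in the theory of Hall algebras \cite{Rie}. A relation between Hall algebras and Legendrian skein relations appears in work of Haiden \cite{Hai}.

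\subsection{}
Our results concern only the lowest-dimensional term of the CSM class, and they fall short of Kumar's conjecture even for that term. The numbers $h(\alpha)$ are nonnegative, but their multipliers in \eqref{eq:B} are rational functions. Classes of torus orbit closures are Schubert positive, and so are the classes of all matroids \cite{LS}; however, they enter the CSM class with weights of both signs. It would be interesting to have a knot-theoretic reason for the positivity of \eqref{eq:B} when $\varphi$ is a Schur polynomial.

\section{Statement}\label{s:stat}

\subsection{Preliminaries}
We work over $\C$. The Euler characteristic is additive on constructible sets, and it may be computed by integrating the Euler characteristics of the fibers of a morphism. If a torus acts on a constructible set, then the set and its fixed locus have the same Euler characteristic.

For the induction we need configurations indexed by a nonempty subset $S\subseteq\Z/n$. Write $\widetilde S$ for the preimage of $S$ in $\Z$. A \emph{pattern} on $S$ is a bijection $f:\widetilde S\to\widetilde S$ such that
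\[
f(i+n)=f(i)+n,\qquad i\le f(i)\le i+n.
\]
Its \emph{rank} is $\frac1n\sum_{i\in S}(f(i)-i)$. It is \emph{cyclic} if it induces a single cycle on $S$. A singleton carries two cyclic patterns, of ranks $0$ and $1$.

We identify $V\in\Gr(k,\C^S)$ with a spanning family $(v_i)_{i\in S}$ in a $k$-dimensional space, up to isomorphism. We write $\rk A$ for the dimension of the span of the $v_i$ with $i\in A$. The rule
\[
f_V(i)=\min\{j\ge i:v_i\in\langle v_m:m\in\widetilde S,\ i<m\le j\rangle\}
\]
defines a pattern of rank $k$ \cite[\S\S3, 5]{KLS}. We set $\Pi_f^\circ=\{V:f_V=f\}$.

For $y\in\R^S$ put $y(A)=\sum_{i\in A}y_i$. We call $y$ \emph{generic} if $y(S)\in\Z$ and $y(A)\notin\Z$ for all nonempty proper $A\subset S$. Suppose that $y$ is generic and $y(S)=k$. Then $V$ is \emph{$y$-stable} if $y(A)<\rk A$ for all such $A$. This is GIT stability for the torus $(\C^*)^S/\C^*$. A stable $V$ is not a direct sum along a partition of $S$, so the torus acts freely on the stable locus. We let $M(f,y)$ be the image of the stable part of $\Pi_f^\circ$ in the geometric quotient, and set
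\[
e(f,y)=\chi(M(f,y)).
\]
We put $e(f,y)=0$ if $y(S)$ differs from the rank of $f$. If $|S|=1$ and $y(S)$ equals the rank, then $e(f,y)=1$. If $|S|\ge2$ and $y\notin(0,1)^S$, there are no stable points and $e(f,y)=0$.

\subsection{The knot}\label{ss:knot}
Write $S^3=W_1\cup W_2$ as the standard union of two solid tori. Identify their common boundary with $\R^2/\Z^2$ so that vertical circles bound meridian disks of $W_1$ and horizontal circles bound meridian disks of $W_2$.

\begin{defin}
A \emph{staircase diagram} $D$ is a finite union of closed curves in $\R^2/\Z^2$, each consisting of alternating rightward horizontal segments and upward vertical segments. All segments have length less than $1$, and no two lie on the same horizontal or vertical circle. The \emph{link of $D$} is obtained by pushing the interior of each vertical segment into the corresponding meridian disk of $W_1$.
\end{defin}

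All crossings of $D$ have the same sign. We orient $S^3$ so that they are positive.

The horizontal segments may likewise be pushed into disks of $W_2$. Hence the link depends only on the endpoints of the segments: it is the link of a toroidal grid diagram \cite{Cro,OST}. Conversely, every oriented toroidal grid diagram can be drawn as a staircase diagram in exactly one way.

Let $k$ and $l$ be the total vertical and horizontal lengths of $D$, and let $c$ be its number of crossings. If $D$ represents a knot $K$, we define
\[
\tau(D)=c-kl+1,\qquad h(D)=\text{the coefficient of $v^{\tau(D)}z^0$ in $P_K$.}
\]
Let $f$ be a cyclic pattern on $S$, with $|S|\ge2$, and let $y\in(0,1)^S$ be generic. The recipe of \S\ref{ss:res} gives a staircase diagram $D(f,y)$ of a knot, in which $k$ is the rank of $f$ and $l=y(S)$. We abbreviate $h(D(f,y))$ to $h(f,y)$.

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
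For every cyclic pattern $f$ on a set $S$ with $|S|\ge2$, and every generic $y\in(0,1)^S$,
\[
e(f,y)=h(f,y).
\]
\end{theorem}

Theorem~\ref{thm:A} is the case $S=\Z/n$, $y(S)=k$. Every staircase diagram of a knot has the form $D(f,y)$, after spacing its horizontal segments equally and perturbing its vertical ones. We will see that $h(D)=0$ when $k\ne l$, so every nonzero $h(D)$ is the Euler characteristic of a variety $M(f,y)$.

\begin{corol}\label{cor}
Let $f$ and $y$ be as in \S\ref{ss:res}.
\begin{enumerate}
\item $\chi(M(f,y))$ depends only on the knot type of $K(f,y)$ and on $c-k^2$. It vanishes unless $c-k^2+1$ is the lowest exponent of $v$ in the HOMFLY polynomial.
\item If $D(f^*,y^*)$ is obtained by reflecting $D(f,y)$ in the diagonal, then $\chi(M(f^*,y^*))=\chi(M(f,y))$.
\item $0\le\chi(M(f,y))\le\chi(\Pi_f^\circ/T)$.
\end{enumerate}
\end{corol}

In (2), the new positroid is read from the cyclic order of the partial sums of $y$, and the new stability condition from the numbers $f(i)-i$. The corollary is proved in \S\ref{ss:cor}.

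\begin{example}
Let $k=2$. By Lemma~\ref{lem:braid} below, $K(f,y)$ is the closure of the two-strand braid with exponent $c-2$. It follows that $\chi(M(f,y))=(c-1)/2$.

For instance, let $n=5$ and $f(i)=i+2$. Then $\Pi_f^\circ/T$ parametrizes five points on $\Pb^1$ with $p_i\ne p_{i+1}$, and has Euler characteristic $2$. Stability removes the affine lines $\{p_i=p_{i+2}\}$ for which $y_i+y_{i+2}>1$. There are zero, one, or two such lines, and they are disjoint. Accordingly $c=5,3,1$ and $\chi=2,1,0$. These cases occur for $1$, $5$, and $5$ alcoves respectively, so the four-dimensional term of $\csm(\Pi_f^\circ)$ has degree $7$.
\end{example}

\begin{remark}
Grid diagrams describe all Legendrian knots in the standard contact sphere \cite{OST}. In that language, $\tau(D)-1$ is the Thurston--Bennequin number and $k-l$ is the rotation number, up to sign. By Rutherford's theorem \cite{Rut}, $h(D)$ is the constant term of the oriented ruling polynomial. We do not use this interpretation.
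\end{remark}

\section{Proof}\label{s:proof}

\subsection{}
Both sides of Theorem~\ref{thm:main} are locally constant in $y$ away from the walls $y(A)\in\Z$. We compute the jump of $e$ across a wall in \S\S\ref{ss:ext}--\ref{ss:wall}, and the jump of $h$ in \S\S\ref{ss:braid}--\ref{ss:kwall}. Both are expressed in terms of the following operation.

\begin{defin}
Let $f$ be a cyclic pattern on $S=A\sqcup B$, with $A$ and $B$ nonempty. We say that $A$ \emph{splits off} $f$ if there are $j\in\widetilde A$ and $i\in\widetilde B$ with
\begin{equation}\label{eq:split}
j<i\le f(j)<f(i)\le j+n,
\end{equation}
such that exchanging the values of $f$ at $i$ and $j$, periodically, gives a bijection preserving $\widetilde A$ and $\widetilde B$. We denote its restrictions by $f_A$ and $f_B$.
\end{defin}

In this situation $A$ and $B$ are complementary arcs of the cycle of $f$, with last elements $j$ and $i$. In particular, the pair $(j,i)$ is unique up to simultaneous translation by multiples of $n$, and $f_A$ and $f_B$ are cyclic patterns.

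\subsection{Extensions of configurations}\label{ss:ext}
A configuration $V$ on $A\sqcup B$ determines a configuration $V_A$ in the span $U$ of the vectors indexed by $A$. It also determines a configuration $V_B$, indexed by $B$, in the quotient by $U$.

Fix $V_A$ and $V_B$, and let $N\subseteq\C^B$ be the space of linear relations of $V_B$. The configurations giving rise to $V_A$ and $V_B$ are parametrized by $\phi\in\operatorname{Hom}(N,U)$, through $\phi(b)=\sum_{i\in B}b_iv_i$. We denote them by $V_\phi$.

\begin{lemma}\label{lem:ext}
Let $g$ and $g'$ be the patterns of $V_A$ and $V_B$, and let $f$ be cyclic. The Euler characteristic of
\[
\{\phi:V_\phi\in\Pi_f^\circ\}/\C^*
\]
is $1$ if $A$ splits off $f$ and $(f_A,f_B)=(g,g')$. It is $0$ otherwise.
\end{lemma}

\begin{proof}
In this proof, a \emph{relation} is a finitely supported linear relation among the periodically extended vectors. For $j\in\widetilde A$, choose a relation $r_j$ of $V_A$ whose support has least element $j$ and greatest element $g(j)$. Choose relations $r_i$ of $V_B$, for $i\in\widetilde B$, in the same way. Here and below all choices are made periodically.

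Successively eliminating the least index shows that the $r_j$ span the relations of $V_A$. They have distinct least indices and distinct greatest indices. Hence those supported in a given half-line form a basis of the relations supported there. The same holds for $V_B$.

\emph{Step 1: coordinates.}
For $i\in\widetilde B$, let $\bar r_i\in N$ be obtained by summing the coefficients of $r_i$ over residue classes, and put $u_i=\phi(\bar r_i)$. The vectors of $V_A$ indexed by any half-line span $U$. So $r_i$ lifts to relations $\rho_i^+$ and $\rho_i^-$ of $V_\phi$, supported in $[i,\infty)$ and in $(-\infty,g'(i)]$ respectively. Write
\begin{equation}\label{eq:eps}
\rho_i^+-\rho_i^-=\sum_{j\in\widetilde A}\epsilon_{ij}r_j.
\end{equation}
The freedom in $\rho_i^+$ consists of adding multiples of the $r_j$ with $j>i$. The freedom in $\rho_i^-$ consists of adding multiples of the $r_j$ with $g(j)<g'(i)$. We may therefore assume that $\epsilon_{ij}=0$ unless $j$ belongs to
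\[
J_i=\{j\in\widetilde A:j<i,\ g(j)>g'(i)\},
\]
and the remaining coefficients are well-defined linear functions of $u_i$. Since $g(j)\le j+n$, the set $J_i$ meets each residue class at most once. We obtain a linear map
\[
\epsilon:\operatorname{Hom}(N,U)\longrightarrow E=\bigoplus_{i\in B}\C^{J_i}.
\]

\emph{Step 2: the map $\epsilon$ is surjective.}
Let $U_i\subseteq U$ be the span of the $v_a$ with $a\in\widetilde A\cap[i,g'(i)]$. The map $u_i\mapsto(\epsilon_{ij})_{j\in J_i}$ has kernel $U_i$, because these coefficients vanish exactly when one can take $\rho_i^+=\rho_i^-$. It is onto, because each $r_j$ is a difference of a vector supported to the right of $i$ and a vector supported to the left of $i$. So it suffices to prove the surjectivity of
\[
\operatorname{Hom}(N,U)\to\bigoplus_{i\in B}U/U_i,\qquad\phi\mapsto(\phi(\bar r_i)).
\]
An element of the kernel of the dual map is a periodic family of functionals $\xi_i\in U_i^\perp$ such that
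\begin{equation}\label{eq:dual}
\sum_{i\in\widetilde B}r_i(b)\,\xi_i(v_a)=0\qquad\text{for all }a\in\widetilde A,\ b\in\widetilde B.
\end{equation}
Suppose that the family is nonzero, and choose $a<b$ with $\xi_b(v_a)\ne0$ and $b-a$ minimal. Let $i\ne b$ satisfy $r_i(b)\ne0$, so that $i<b\le g'(i)$. If $i>a$, then $\xi_i(v_a)=0$ by minimality. If $i<a$, then $v_a\in U_i$, and again $\xi_i(v_a)=0$. Thus the sum in \eqref{eq:dual} equals $r_b(b)\xi_b(v_a)\ne0$, a contradiction.

\emph{Step 3: the pattern of $V_\phi$.}
The relations of $V_\phi$ supported in $[a,\infty)$ have a basis consisting of the $r_j$ and $\rho_i^+$ with $j,i\ge a$. Those supported in $(-\infty,b]$ have a basis consisting of the $r_j$ and $\rho_i^-$ with $g(j),g'(i)\le b$. The pattern of $V_\phi$ is determined by the relative position of these two filtrations. By \eqref{eq:eps}, it is therefore a function $F(\epsilon)$ of $\epsilon(\phi)$ alone. Rescaling the $r_j$ and the $\rho_i^\pm$ shows that $F$ is invariant under the action of $(\C^*)^A\times(\C^*)^B$ given by $\epsilon_{ij}\mapsto s_is_j^{-1}\epsilon_{ij}$.

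Now $F(0)=g\sqcup g'$ is not cyclic. By Step 2, the set in the statement is thus an affine bundle over $\{F=f\}\subseteq\Pb(E)$. The torus acts on the coordinates of $E$ by distinct characters. So the required Euler characteristic is the number of coordinate points at which $F=f$.

Consider the coordinate point indexed by $(i,j)$, with $j\in J_i$. There $\rho_i^+=\rho_i^-+r_j$. The support of $\rho_i^+$ has extremes $i$ and $g(j)$, and the support of $\rho_i^-$ has extremes $j$ and $g'(i)$. These two relations and their translates, together with the remaining $r_{j'}$ and $\rho_{i'}^+=\rho_{i'}^-$, form a basis with distinct least indices and distinct greatest indices. For such a basis, the pattern sends the least index of each member to its greatest index. Hence $F$ is obtained from $g\sqcup g'$ by exchanging the values at $i$ and $j$. The inequalities $j<i\le g'(i)<g(j)\le j+n$ become \eqref{eq:split}, and the lemma follows.
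\end{proof}

\subsection{}\label{ss:wall}
Let $f$ be cyclic of rank $k$. Let $y^0\in\R^S$ satisfy $y^0(S)=k$ and $y^0(A)=r\in\Z$. Assume that $A$ and $B=S\smallsetminus A$ are the only nonempty proper subsets on which $y^0$ has an integer sum. Let $y'$ and $y''$ be nearby generic points with sum $k$, such that
\[
y'(A)<r<y''(A).
\]
Define
\[
\delta_e(A)=e(f_A,y^0|_A)\,e(f_B,y^0|_B)
\]
if $A$ splits off $f$, and $\delta_e(A)=0$ otherwise. Define $\delta_e(B)$ by exchanging the roles of $A$ and $B$.

\begin{prop}\label{prop:e}
$e(f,y')-e(f,y'')=\delta_e(A)-\delta_e(B)$.
\end{prop}

\begin{proof}
A point $V$ is $y'$-stable and not $y''$-stable exactly when $\rk A=r$, $\rk B>k-r$, and $y^0(C)<\rk C$ for all other nonempty proper subsets $C$.

Assume that $\rk A=r$. The second condition is then automatic on $\Pi_f^\circ$, since a direct sum does not have a cyclic pattern. The third is equivalent to the stability of $V_A$ and $V_B$ for $y^0|_A$ and $y^0|_B$. Indeed, one implication follows by taking $C\subset A$ or $C\supset A$. The other follows from
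\[
\rk C\ge\rk_{V_A}(C\cap A)+\rk_{V_B}(C\cap B).
\]
Thus the part of $M(f,y')$ which is not $y''$-stable maps, by $V\mapsto(V_A,V_B)$, to the product of the GIT quotients of $\Gr(r,\C^A)$ and $\Gr(k-r,\C^B)$. The stabilizer of a stable pair $(V_A,V_B)$ is a copy of $\C^*$, which scales $\phi$. So the fibers are the sets in Lemma~\ref{lem:ext}, and this part has Euler characteristic $\delta_e(A)$.

In the same way, the part of $M(f,y'')$ which is not $y'$-stable has Euler characteristic $\delta_e(B)$. The complements of the two parts coincide.
\end{proof}

\subsection{}\label{ss:braid}
We turn to knots. The Morton--Franks--Williams inequality \cite{Mor,FW} states that for the closure of a braid with $m$ strands and exponent sum $w$, every exponent of $v$ in $P$ is at least $w-m+1$.

\begin{lemma}\label{lem:braid}
Let $D$ be a staircase diagram with invariants $c,k,l$.
\begin{enumerate}
\item Suppose that $D$ has two components, with lengths $(k_1,l_1)$ and $(k_2,l_2)$, which cross each other $c_{12}$ times. Then their linking number $\lambda$ satisfies $2\lambda=c_{12}-k_1l_2-k_2l_1$.
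\item The link of $D$ is the closure of a braid with $l$ strands and exponent sum $c-kl+k$.
\item Reflection in the diagonal preserves the link of $D$.
\item If $D$ represents a knot $K$, every exponent of $v$ in $P_K$ is at least $\tau(D)+|k-l|$. In particular, $h(D)=0$ if $k\ne l$.
\end{enumerate}
\end{lemma}

\begin{proof}
A vertical circle pushed into $W_1$ has linking number $0$ with every curve on the torus. A horizontal circle pushed into $W_1$ has linking number $0$ with a horizontal circle. It has linking number $-1$ with a vertical circle, since this pair arises from an unlinked pair by switching one positive crossing.

Hence the link $L$ of $D$ has linking number $-kl$ with a copy of itself lying entirely on the $W_1$ side of $L$. Moving this copy to a small push-off of $L$ toward $W_1$ adds $1$ for each crossing. So the push-off has linking number $c-kl$ with $L$. Applying this to $D$ and to its components gives (1).

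Tilt the vertical segments slightly, so that the horizontal coordinate increases strictly along $D$. Then $L$ becomes a closed braid with $l$ strands in $W_1$. Its exponent sum is the linking number with a push-off in a constant direction of the meridian disks. Relative to that direction, the radial direction makes $k$ turns along $L$. So the exponent sum is $c-kl\pm k$, with a sign independent of $D$. A diagram with $k=l=1$ and $c=0$ gives a one-strand braid, so the sign is $+$. This proves (2).

The reflection extends to the orientation-preserving map $(z_1,z_2)\mapsto(z_2,z_1)$ of $S^3\subset\C^2$, which exchanges $W_1$ and $W_2$. This proves (3). Finally, (4) is the Morton--Franks--Williams inequality applied to $D$ and to its reflection.
\end{proof}

\subsection{}\label{ss:kwall}
Keep the notation of \S\ref{ss:wall}, and assume that $y^0\in(0,1)^S$. Then $|A|,|B|\ge2$. Define $\delta_h$ in the same way as $\delta_e$, with $h$ in place of $e$.

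\begin{prop}\label{prop:h}
$h(f,y')-h(f,y'')=\delta_h(A)-\delta_h(B)$.
\end{prop}

\begin{proof}
If $A$ is not an arc of the cycle of $f$, no two vertical segments come to lie on the same circle as $y$ crosses the wall. Both sides then vanish.

Suppose that $A$ and $B$ are arcs, with last elements $j$ and $i$. Let $\sigma$ be the vertical segment from height $j/n$ to $f(j)/n$, and $\sigma'$ the one from height $i/n$ to $f(i)/n$. The four heights are distinct modulo $1$. The abscissa of $\sigma$ exceeds that of $\sigma'$ by $y(A)$ modulo $1$. So $\sigma$ is just left of $\sigma'$ for $y'$, and just right of it for $y''$.

Only the following crossings are affected. The horizontal segment leaving the top of the left vertical segment may cross the right one. The horizontal segment entering the bottom of the right vertical segment may cross the left one.

Suppose first that the endpoints of $\sigma$ and $\sigma'$ do not alternate on the circle of heights. Then neither $A$ nor $B$ splits off. Each segment contains either both or neither of the end heights of the other, so $c$ does not change. On the wall, the two segments may be pushed to disjoint chords of their common disk, so the knot does not change either. Both sides vanish.

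Suppose next that the endpoints alternate. Then exactly one of $A$, $B$ splits off, and by symmetry we may assume that it is $A$. Thus
\[
j<i<f(j)<f(i)<j+n.
\]
The diagram $D'=D(f,y')$ has two more crossings than $D''=D(f,y'')$, at heights $i/n$ and $f(j)/n$. They form a clasp, and any horizontal segments between these heights pass under both of its strands. Switching the upper crossing therefore gives the knot of $D''$. Smoothing it gives a two-component link. After straightening one short horizontal segment, its components have the diagrams
\[
D_A=D(f_A,y^0|_A),\qquad D_B=D(f_B,y^0|_B).
\]
Let $\lambda$ be their linking number. Counting crossings and using Lemma~\ref{lem:braid}(1), we find
\begin{equation}\label{eq:tau}
\tau(D')=\tau(D'')+2=\tau(D_A)+\tau(D_B)+2\lambda.
\end{equation}

For a link with two components $K_1$, $K_2$ and linking number $\lambda$, the coefficient of $z^{-1}$ in $P$ is
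\[
(v^{-1}-v)\,v^{2\lambda}P_{K_1}(v,0)P_{K_2}(v,0)
\]
by \cite{LM}. For a staircase diagram $D$ of a knot $K$, put $q_D=v^{-\tau(D)}P_K(v,0)$. By Lemma~\ref{lem:braid}(4) this is a polynomial in $v$, with constant term $h(D)$. Taking the coefficient of $z^0$ in \eqref{eq:skein} and using \eqref{eq:tau}, we get
\[
q_{D'}-q_{D''}=(1-v^2)\,q_{D_A}q_{D_B}.
\]
Setting $v=0$ completes the proof.
\end{proof}

\subsection{}
We can now compare the two functions.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $m=|S|$. Let $k$ be the rank of $f$, so that $1\le k\le m-1$. If $y(S)\ne k$, both sides vanish, by convention and by Lemma~\ref{lem:braid}(4). Assume that $y(S)=k$.

Suppose that $k=m-1$; this includes the case $m=2$. Then $f$ sends each element of $S$ to its cyclic predecessor. The variety $\Pi_f^\circ$ consists of the hyperplanes whose equations have no zero coefficient. It is a single stable orbit, so $e(f,y)=1$. Replacing every segment of $D(f,y)$ by the complementary arc of its circle gives an embedded curve of class $(-1,-1)$, so the knot is trivial. Each horizontal segment of $D(f,y)$ crosses all the $m-2$ vertical segments not adjacent to it. Thus $\tau=m(m-2)-(m-1)^2+1=0$, and $h(f,y)=1$.

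Now suppose that $k\le m-2$. Any two generic points of $(0,1)^S$ with sum $k$ are joined in this region by a path crossing one wall at a time. By Propositions~\ref{prop:e} and~\ref{prop:h} and the induction hypothesis, $e(f,y)-h(f,y)$ is constant. It remains to evaluate it at one point.

Choose $s\in\widetilde S$, and let $j=f^{-1}(s)$ and $A=S\smallsetminus\{s\}$. Take $y^0$ with $y^0_s=0$ and with $y^0|_A\in(0,1)^A$ generic of sum $k$. Let $y'$ be a nearby generic point with $y'_s>0$. We apply Proposition~\ref{prop:e} to this wall, on whose other side $e$ vanishes. If $\{s\}$ splits off, its pattern has rank $1\ne y_s^0$; so $\delta_e(\{s\})=0$ in any case. The set $A$ splits off exactly when $f(s)\le j+n$, and equality is impossible because $m\ge3$. Therefore
\[
e(f,y')=\begin{cases}e(f_A,y^0|_A)&\text{if }f(s)-j<n,\\0&\text{if }f(s)-j>n.\end{cases}
\]

In $D(f,y')$, a very short horizontal segment joins two vertical segments of total length $(f(s)-j)/n$. In the first case, straightening it gives $D(f_A,y^0|_A)$ without changing the knot or $\tau$. Hence $h(f,y')=e(f,y')$ by induction.

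In the second case, replace these three segments by one vertical segment of length $(f(s)-j-n)/n$, and call the result $\overline D$. The knot is unchanged, since the three segments can be pushed to a single chord of a meridian disk of $W_1$. The vertical length drops from $k$ to $k-1$, and the horizontal length remains $k$. The vertical circle through the midpoint of the short segment meets $k-1$ other horizontal segments, and each of them loses one crossing. Hence
\[
\tau(\overline D)=\tau(D(f,y'))-(k-1)+k=\tau(D(f,y'))+1.
\]
Lemma~\ref{lem:braid}(4), applied to $\overline D$, gives $h(f,y')=0$, as needed.
\end{proof}

The last move and its reflection, performed backward, change $k-l$ by $\pm1$. So every knot has a staircase diagram with $k=l$, and occurs as $K(f,y)$ for data as in \S\ref{ss:res}.

\subsection{}\label{ss:cor}
\begin{proof}[Proof of Corollary~\ref{cor}]
Parts (1) and (2) follow from the theorem and Lemma~\ref{lem:braid}.

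For (3), let $I_a\subseteq\Z/n$ be the set of residues of the integers $j\ge a$ with $f^{-1}(j)<a$. For every $V\in\Pi_f^\circ$, this set indexes the lexicographically first basis among $v_a,v_{a+1},\dots$. Write $\mathbf 1_I$ for the indicator vector of $I$. We have
\[
\mathbf 1_{I_{a+1}}-\mathbf 1_{I_a}=\mathbf 1_{\{f(a)\}}-\mathbf 1_{\{a\}}.
\]
Since $f$ is cyclic, the points $\mathbf 1_{I_a}$ span a simplex of dimension $n-1$. If $\bar y$ is a generic point of this simplex, then every $V\in\Pi_f^\circ$ is $\bar y$-stable. So $M(f,\bar y)=\Pi_f^\circ/T$.

After a small perturbation of $y$, the ray from $\bar y$ through $y$ crosses one wall at a time. At each wall choose the notation so that $\bar y(A)<r$. No $V\in\Pi_f^\circ$ has $\rk B=k-r$, since $k-r<\bar y(B)$. Thus $\delta_e(B)=0$, by the proof of Proposition~\ref{prop:e}. By induction on the size of the ground set, $\delta_e(A)\ge0$. Hence $e(f,\cdot)$ is nonincreasing along the ray. It starts at $\chi(\Pi_f^\circ/T)$, and it vanishes once the ray leaves $(0,1)^n$.
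\end{proof}

\section{CSM classes from knots}\label{s:csm}

\subsection{}
We use two properties of CSM classes. They commute with proper push-forward of constructible functions \cite{Mac}. Also, if $U$ is the complement of a simple normal crossing divisor $\partial Y$ in a nonsingular projective variety $Y$, then
\[
\csm(U)=c(T_Y(-\log\partial Y))\cap[Y]
\]
by \cite{Alu99}.

\begin{lemma}\label{lem:orbit}
Let $U\subseteq\Gr(k,n)$ be locally closed and $T$-invariant, and assume that all its points have the same matroid. Let $d$ be the dimension of their orbits, and let $X$ be the closure of one of these orbits. Then
\[
\csm(U)=\chi(U/T)\,[X]+\text{terms of dimension greater than $d$.}
\]
\end{lemma}

\begin{proof}
Write the points of $U$ in reduced row echelon form, and normalize the entries along a spanning forest of the bipartite graph of nonzero entries outside the pivot columns. This identifies $U$ with $(\C^*)^d\times Q$, where $Q=U/T$. The class $[X]$ depends only on the matroid, for example by the localization formula \eqref{eq:loc} below, taken in dimension $d$. So by additivity we may assume that $Q$ is nonsingular and irreducible.

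Choose a projective simple normal crossing compactification $\overline Q$ of $Q$. The ratios of the nonzero Pl\"ucker coordinates are units on $U$. Hence the base ideal of the rational map
\[
(\Pb^1)^d\times\overline Q\dashrightarrow\Gr(k,n)
\]
is generated locally by monomials in the boundary components. Such an ideal is principalized by blowing up boundary strata \cite{Gow}, and these blow-ups preserve the logarithmic tangent bundle.

We obtain a compactification $Y$ of $U$ mapping to both $\Gr(k,n)$ and $\overline Q$, for which $c(T_Y(-\log\partial Y))$ is the pull-back of $c(T_{\overline Q}(-\log\partial\overline Q))$. Its terms of codimension greater than $\dim Q$ vanish. Its term of codimension $\dim Q$ is homologous to $\chi(Q)$ times a general fiber of $Y\to\overline Q$. This fiber maps birationally onto an orbit closure. Since Chow groups and homology agree for the Grassmannian, pushing forward proves the lemma.
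\end{proof}

\subsection{}
We can now deduce the formula stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Decompose $\Pi_f^\circ$ into its matroid strata $U_\mu$. Since $f$ is cyclic, each matroid $\mu$ that occurs is connected, and its orbit closures $X_\mu$ have dimension $n-1$. By Lemma~\ref{lem:orbit}, $\csm(\Pi_f^\circ)$ vanishes below dimension $n-1$, and its term of that dimension is
\[
\sum_\mu\chi(U_\mu/T)\,[X_\mu].
\]

The moment polytope of $X_\mu$ is the matroid polytope $\Delta_\mu$, defined in the hyperplane $\sum y_i=k$ by the inequalities $y(A)\le\rk A$ \cite{GGMS}. For generic $y$, the points of $U_\mu$ are $y$-stable exactly when $y\in\Delta_\mu$. So Theorem~\ref{thm:main} says that
\begin{equation}\label{eq:DH}
\sum_{\mu\,:\,y\in\Delta_\mu}\chi(U_\mu/T)=h(f,y).
\end{equation}

Let $\alpha$ be the alcove of $y$. Then $y=\sum_{I\in\alpha}\gamma_I\mathbf 1_I$, where the $\gamma_I$ are the lengths of the gaps. Conversely, any positive gap lengths with sum $1$ give a diagram with the same cyclic order of vertical segments. Thus the alcoves index simplices which tile the hypersimplex, and $h(f,y)=h(\alpha)$ on the simplex indexed by $\alpha$. The vertices attached to consecutive gaps differ by the vectors $\mathbf 1_{\{f(i)\}}-\mathbf 1_{\{i\}}$. Any $n-1$ of these vectors form a basis of the lattice $\{w\in\Z^n:\sum w_i=0\}$, so the simplices are unimodular. (This is Stanley's triangulation \cite{Sta}, taken in the cyclic order defined by $f$.)

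For a polytope $\Delta$ in the hypersimplex with vertex $\mathbf 1_I$, let $C_I(\Delta)$ be its tangent cone at that vertex, and set
\[
\mathcal L_I(\Delta)=\int_{C_I(\Delta)}\exp\Big(\sum t_iw_i\Big)\,dw,
\]
with the measure normalized by the lattice. Set $\mathcal L_I(\Delta)=0$ if $\mathbf 1_I\notin\Delta$. For fixed $I$, these integrals converge on a common open set of values of $t$, and they are rational functions of $t$. The localization formula for toric varieties \cite[\S\S4--5]{Bri} gives
\begin{equation}\label{eq:loc}
\int_{X_\mu}\varphi(\mathcal S^\vee)=\sum_I\varphi(t_i:i\in I)\,\mathcal L_I(\Delta_\mu).
\end{equation}
Restrict \eqref{eq:DH} to a small neighborhood of $\mathbf 1_I$, pass to tangent cones, and integrate. By unimodularity,
\[
\sum_\mu\chi(U_\mu/T)\,\mathcal L_I(\Delta_\mu)
=\sum_{\alpha\ni I}\frac{h(\alpha)}{\prod_{J\in\alpha,\,J\ne I}(t_I-t_J)}.
\]
Together with \eqref{eq:loc}, this proves \eqref{eq:B}. If $\varphi$ is the $(n-1)$st power of the sum of the variables, each inner sum in \eqref{eq:B} equals $1$, by Lagrange interpolation. This gives the degree.
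\end{proof}

\begin{remark}\label{rem:all}
Let $f$ be any pattern on $\Z/n$, and let $f_1,\dots,f_p$ be its restrictions to its cycles. For $V\in\Pi_f^\circ$, each connected component of the matroid of $V$ is a union of cycles. So the orbit of $V$ has dimension at least $n-p$, with equality exactly on the locus $\Pi_{f_1}^\circ\times\cdots\times\Pi_{f_p}^\circ$ of direct sums. By Lemma~\ref{lem:orbit}, $\csm(\Pi_f^\circ)$ vanishes below dimension $n-p$. Its term of that dimension is the push-forward, by the direct sum map, of the product of the classes computed in Theorem~\ref{thm:B}; a cycle of length one contributes a point.
\end{remark}

\begin{thebibliography}{GGMS}
\bibitem[Alu99]{Alu99} P. Aluffi, \emph{Differential forms with logarithmic poles and Chern-Schwartz-MacPherson classes of singular varieties}, C. R. Acad. Sci. Paris 329 (1999).
\bibitem[Alu19]{Alu19} P. Aluffi, \emph{The Chern-Schwartz-MacPherson class of an embeddable scheme}, Forum Math. Sigma 7 (2019).
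\bibitem[Alu26]{Alu26} P. Aluffi, \emph{The characteristic cycle of an embedded scheme}, arXiv:2612.49774.
\bibitem[AMSS]{AMSS} P. Aluffi, L. Mihalcea, J. Sch\"urmann, C. Su, \emph{Shadows of characteristic cycles, Verma modules, and positivity of Chern-Schwartz-MacPherson classes of Schubert cells}, Duke Math. J. 172 (2023).
\bibitem[Bri]{Bri} M. Brion, \emph{Equivariant Chow groups for torus actions}, Transform. Groups 2 (1997).
\bibitem[Cro]{Cro} P. Cromwell, \emph{Embedding knots and links in an open book I}, Topology Appl. 64 (1995).
\bibitem[DH]{DH} I. Dolgachev, Y. Hu, \emph{Variation of geometric invariant theory quotients}, Publ. Math. IH\'ES 87 (1998).
\bibitem[FGSX]{FGSX} N. Fan, P. Guo, C. Su, R. Xiong, \emph{Chern classes of open projected Richardson varieties and of affine Schubert cells}, preprint (2025).
\bibitem[FGX]{FGX} N. Fan, P. Guo, R. Xiong, \emph{Pieri and Murnaghan--Nakayama type rules for Chern classes of Schubert cells}, preprint (2022).
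\bibitem[FW]{FW} J. Franks, R. Williams, \emph{Braids and the Jones polynomial}, Trans. Amer. Math. Soc. 303 (1987).
\bibitem[GL]{GL} P. Galashin, T. Lam, \emph{Positroids, knots, and $q,t$-Catalan numbers}, Duke Math. J. 173 (2024).
\bibitem[GGMS]{GGMS} I. Gelfand, M. Goresky, R. MacPherson, V. Serganova, \emph{Combinatorial geometries, convex polyhedra, and Schubert cells}, Adv. Math. 63 (1987).
\bibitem[Gow]{Gow} R. Goward, \emph{A simple algorithm for principalization of monomial ideals}, Trans. Amer. Math. Soc. 357 (2005).
\bibitem[Hai]{Hai} F. Haiden, \emph{Legendrian skein algebras and Hall algebras}, Math. Ann. 381 (2021).
\bibitem[Huh]{Huh} J. Huh, \emph{Positivity of Chern classes of Schubert cells and varieties}, J. Algebraic Geom. 25 (2016).
\bibitem[KLS]{KLS} A. Knutson, T. Lam, D. Speyer, \emph{Positroid varieties: juggling and geometry}, Compos. Math. 149 (2013).
\bibitem[Kum]{Kum} S. Kumar, \emph{Conjectural positivity of Chern-Schwartz-MacPherson classes for Richardson cells}, Int. Math. Res. Not. (2024).
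\bibitem[LS]{LS} M. Larson, A. Stapledon, \emph{Positivity properties of Schur classes}, arXiv:2609.13025.
\bibitem[LM]{LM} W. B. R. Lickorish, K. Millett, \emph{A polynomial invariant of oriented links}, Topology 26 (1987).
\bibitem[Mac]{Mac} R. MacPherson, \emph{Chern classes for singular algebraic varieties}, Ann. of Math. 100 (1974).
\bibitem[Mor]{Mor} H. Morton, \emph{Seifert circles and knot polynomials}, Math. Proc. Cambridge Philos. Soc. 99 (1986).
\bibitem[OST]{OST} P. Ozsv\'ath, Z. Szab\'o, D. Thurston, \emph{Legendrian knots, transverse knots and combinatorial Floer homology}, Geom. Topol. 12 (2008).
\bibitem[Rie]{Rie} C. Riedtmann, \emph{Lie algebras generated by indecomposables}, J. Algebra 170 (1994).
\bibitem[Rut]{Rut} D. Rutherford, \emph{The Thurston--Bennequin number, Kauffman polynomial, and ruling invariants of a Legendrian link: the Fuchs conjecture and beyond}, Int. Math. Res. Not. (2006).
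\bibitem[STWZ]{STWZ} V. Shende, D. Treumann, H. Williams, E. Zaslow, \emph{Cluster varieties from Legendrian knots}, Duke Math. J. 168 (2019).
\bibitem[Sta]{Sta} R. Stanley, \emph{Eulerian partitions of a unit hypercube}, in Higher Combinatorics, Reidel, 1977.
\bibitem[SXZ]{SXZ} C. Su, R. Xiong, C. Zhong, \emph{Motivic Chern classes of open projected Richardson varieties and of affine Schubert cells}, arXiv:2603.07269.
\bibitem[Tha]{Tha} M. Thaddeus, \emph{Geometric invariant theory and flips}, J. Amer. Math. Soc. 9 (1996).
\end{thebibliography}

\end{document}
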